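\documentclass[prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{On The Photon Anomalous Magnetic Moment Beyond One Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The magnetic moment of a photon of the second mode in a constant magnetic field $B$ is calculated beyond the one-loop approximation. For supercritical fields the complete term of order $\alpha^2eB$ of the polarization operator, and with it the two-loop magnetic moment, is obtained in closed form at every frequency below the pair threshold. Near the threshold the Coulomb interaction is summed to all orders for arbitrary fixed $B$, and the radiative correction to the resonance peak is found through order $\alpha^{4/3}$ in Bohr magnetons. It is shown that the paramagnetism of this mode in the whole transparency region is a property of the one-loop approximation only. Beyond the resonance the leading term of the moment is $-2\,dM/dB$ for perpendicular propagation, $M(B)$ being the electron ground state energy. In strong fields the moment therefore changes sign, at a momentum which is given explicitly.
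\end{abstract}
\maketitle

\section{Introduction}

Radiative corrections give the electron the anomalous magnetic moment $\mu'=(\alpha/2\pi)\mu_B$ found by Schwinger \cite{schwinger}. In an external magnetic field they also make the photon energy depend on the field. The one-loop polarization operator of Batalin and Shabad \cite{batalin,shabad} is singular at the pair creation thresholds, where the dispersion curves leave the light cone and the photon mixes with positronium \cite{usov}. From this operator Villalba Ch\'avez and P\'erez Rojas \cite{source} obtained a photon magnetic moment $\mu_\gamma=-\partial\omega/\partial B$. For the second mode it has a peak of about $13\mu'$ near the first threshold when $B$ is close to $B_c=m^2/e$.

Later P\'erez Rojas and Rodr\'{\i}guez Querts \cite{querts} used the full one-loop operator and concluded that the photon is paramagnetic in the whole transparency region. Asymptotically large fields were treated in \cite{villalba}, and low frequencies at arbitrary field in \cite{valluri}. All these are one-loop results.

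Less is known in the next order. The zero frequency limit is contained in the two-loop Lagrangian of Ritus \cite{ritus}, and the reducible diagrams were calculated in \cite{gies}. The growth of higher orders with the field was analyzed in \cite{loskutov}. Two-loop corrections to the screening of a static charge were examined in \cite{godunov} and found to be small. In \cite{katkov} the radiative shifts and widths of the Landau levels were inserted in the one-loop operator. We know of no closed expression for the two-loop operator at finite frequency, like that of K\"all\'en and Sabry \cite{kallen} for $B=0$, and of no calculation of $\mu_\gamma$ in this order.

Here such an expression is derived for the second mode in the strong field limit, and the threshold region is treated for any field. The new terms are small at low frequency. They modify the peak in relative order $\alpha^{1/3}$, and beyond the peak they exceed the one-loop result and may have the opposite sign.

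The notation is fixed in Sec.~II. Section III gives the two-loop eigenvalue and magnetic moment in a strong field. The resonance peak is studied in Sec.~IV, and the mixed state and the change of sign in Sec.~V. Checks and limitations are discussed in Sec.~VI and conclusions are drawn in Sec.~VII. The two-loop diagrams are calculated in Appendix A and the threshold singularities are summed in Appendix B.

\section{The Dispersion Equation and The Magnetic Moment}

We put $e^2=4\pi\alpha$, $\mu_B=e/2m$ and
\begin{equation}
b=\frac{B}{B_c},\qquad s=\omega^2-k_\parallel^2,\qquad y=\frac{k_\perp^2}{2eB},\qquad L=\ln 2b-\gamma_E ,
\end{equation}
where $\gamma_E$ is Euler's constant. By $B$ we mean the actual mean field. The reducible diagrams of \cite{gies}, which relate it to the applied field, are then already included, and only irreducible diagrams have to be calculated.

The second mode has its electric vector in the plane of $\mathbf B$ and $\mathbf k$. Its dispersion equation is
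\begin{equation}
k_\perp^2-s=\pi_2(s,k_\perp^2,B),\label{disp}
\end{equation}
where $\pi_2$ is the corresponding eigenvalue of the polarization operator \cite{shabad}. We follow the lowest branch, which starts at $s=k_\perp^2=0$. Differentiation at fixed $\mathbf k$ gives
\begin{equation}
\mu_\gamma=-\frac{\partial\omega}{\partial B}=\frac{1}{2\omega}\,\frac{\partial_B\pi_2}{1+\partial_s\pi_2}.\label{mu}
\end{equation}

Beyond one loop the free pair threshold is $s=4M^2$, where $M(B)=m[1+O(\alpha)]$ is the energy of an electron at rest in the Landau ground state. For $b\ll1$ it is $M=m-\mu'B$. For $b\gg1$ Jancovici \cite{jancovici} found
\begin{equation}
M=m\left\{1+\frac{\alpha}{4\pi}\left[\left(L-\frac32\right)^2+A\right]\right\},\qquad
\eta\equiv\frac{d\ln M}{d\ln B}=\frac{\alpha}{2\pi}\left(L-\frac32\right),\label{M}
\end{equation}
with a constant $A\simeq3.9$ \cite{duncan}. The definition of $\eta$ will be used for all fields. According to the published numerical evaluations \cite{mass,duncan}, $M$ has its minimum at $b\simeq0.25$, and $\eta>0$ above this value.

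\section{The Polarization Eigenvalue in Strong Field Limit}

Let us parametrize the region below the threshold by
\begin{equation}
s=4M^2\sin^2\frac{\varphi}{2},\qquad 0\le\varphi<\pi .
\end{equation}
The calculation in Appendix A shows that for $b\gg1$ and fixed photon momentum
\begin{equation}
\pi_2=\frac{2\alpha eB}{\pi}\left[H_1(\varphi)+\frac{\alpha}{\pi}H_2(\varphi)\right].\label{pi2}
\end{equation}
The terms of orders $\alpha$ and $\alpha^2$ left out of (\ref{pi2}) grow at most as powers of $\ln b$. Those of order $\alpha$ are known exactly \cite{batalin} and can be added. The function $H_1=\varphi/\sin\varphi-1$ is the usual one-loop result \cite{super}. For the two-loop function we obtain
\begin{align}
H_2={}&\frac{(L-1)\varphi^2}{4\cos^2(\varphi/2)}
+\frac{\pi^2-(\pi^2-\varphi^2)\varphi\cot\varphi}{6\cos^2(\varphi/2)}
+\frac{v_2}{2\sin^2(\varphi/2)}\nonumber\\
&+\frac{(\varphi^2-u_2+v_2)\cos\varphi-(u_1-2v_1)(\sin\varphi-\varphi\cos\varphi)}{\sin^2\varphi},\label{H2}
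\end{align}
where $u_n=\int_0^\varphi x^n\cot(x/2)\,dx$ and $v_n=\int_0^\varphi x^n\tan(x/2)\,dx$. In terms of the Clausen functions $\mathrm{Cl}_2(x)=\sum_{n\ge1}n^{-2}\sin nx$ and $\mathrm{Cl}_3(x)=\sum_{n\ge1}n^{-3}\cos nx$,
\begin{align}
u_1&=2\varphi\ln\left(2\sin\tfrac{\varphi}{2}\right)+2\mathrm{Cl}_2(\varphi),\nonumber\\
v_1&=-2\varphi\ln\left(2\cos\tfrac{\varphi}{2}\right)+2\mathrm{Cl}_2(\pi-\varphi),\nonumber\\
u_2&=2\varphi^2\ln\left(2\sin\tfrac{\varphi}{2}\right)+4\varphi\,\mathrm{Cl}_2(\varphi)+4\mathrm{Cl}_3(\varphi)-4\zeta(3),\nonumber\\
v_2&=-2\varphi^2\ln\left(2\cos\tfrac{\varphi}{2}\right)+4\varphi\,\mathrm{Cl}_2(\pi-\varphi)-4\mathrm{Cl}_3(\pi-\varphi)-3\zeta(3).\label{clausen}
\end{align}

To obtain the magnetic moment we note that $s\,\partial_s\varphi=\tan(\varphi/2)$, $B\partial_B\varphi=-2\eta\tan(\varphi/2)$ and $B\partial_BL=1$. Then (\ref{mu}), (\ref{M}) and (\ref{pi2}) give
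\begin{equation}
\mu_\gamma=\frac{4m\mu'}{\omega}\;
\frac{H_1+\dfrac{\alpha}{\pi}\left[H_2+\dfrac{\varphi^2}{4\cos^2(\varphi/2)}-\left(L-\dfrac32\right)H_1'\tan\dfrac{\varphi}{2}\right]}
{1+\dfrac{2\alpha eB}{\pi s}\left(H_1'+\dfrac{\alpha}{\pi}H_2'\right)\tan\dfrac{\varphi}{2}},\label{mu2}
\end{equation}
with $H_j'=dH_j/d\varphi$. Together with $k_\perp^2=s+\pi_2$, this is the two-loop magnetic moment in parametric form.

At low frequency $H_1\simeq\varphi^2/6$ and
\begin{equation}
H_2\simeq\left(\frac L4-\frac13+\frac{\pi^2}{18}\right)\varphi^2 .\label{low}
\end{equation}
Thus $\pi_2=\chi s$, with the longitudinal susceptibility
\begin{equation}
\chi=\frac{\alpha eB}{3\pi M^2}\left[1+\frac{\alpha}{\pi}\left(\frac{3L}{2}-2+\frac{\pi^2}{3}\right)\right],
\end{equation}
and
\begin{equation}
\mu_\gamma=\frac{2\mu'k_\perp^2}{3m\omega(1+\chi)^2}
\left\{1-\frac{\alpha}{2\pi}\left[(L-2)^2+A-\frac{15}{4}-\frac{2\pi^2}{3}\right]\right\}.\label{mulow}
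\end{equation}
The coefficient $2/3$, at which the one-loop moment saturates \cite{valluri}, receives a doubly logarithmic correction.

\section{The Cyclotron Resonance}

We measure the distance from the threshold by
\begin{equation}
\varepsilon=\left(4-s/M^2\right)^{1/2}=2\cos(\varphi/2).
\end{equation}
For small $\varepsilon$ we have, up to $O(\varepsilon^2\ln\varepsilon)$, $u_1=2\pi\ln2$, $u_2=2\pi^2\ln2-7\zeta(3)$, $v_1=-2\pi\ln\varepsilon+2\varepsilon$ and $v_2=-2\pi^2\ln\varepsilon-7\zeta(3)+4\pi\varepsilon$. Therefore
\begin{equation}
H_1=\frac{\pi}{\varepsilon}+O(1),\qquad
H_2=\frac{\pi^2(L-2\ln\varepsilon)}{\varepsilon^2}-\frac{2\pi(L-1)}{\varepsilon}+O(\ln\varepsilon).\label{thr}
\end{equation}
The expansion parameter has become $\alpha/\varepsilon$, owing to the attraction of the slow electron and positron.

These terms can be summed without assuming a strong field. In this section and the next, $b$ is arbitrary but fixed, and orders of magnitude refer to $\alpha\to0$. From Appendix B,
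\begin{equation}
\pi_2=\frac{2gM^2}{\Delta(\varepsilon)}+r,\qquad g=\frac{\alpha eB}{M^2}e^{-y},\label{res}
\end{equation}
where
\begin{equation}
\Delta=\varepsilon-\alpha\left[K(\varepsilon)-2\psi\left(1-\frac{\alpha}{\varepsilon}\right)-2\gamma_E\right],\qquad
K(\varepsilon)=L-\mathrm{Ein}(y)-2\ln\varepsilon .\label{Delta}
\end{equation}
Here $\psi$ is the digamma function and $\mathrm{Ein}(y)=\int_0^y(1-e^{-x})\,dx/x$. The term $r(k_\perp^2,B)=O(\alpha)$ is the value at threshold of the one-loop eigenvalue \cite{batalin,shabad} with its $1/\varepsilon$ singularity removed. On the dispersion curve the relative error of (\ref{res}) is $O(\alpha)+O(\varepsilon^2)$, up to logarithms.

To this accuracy $\partial_s\varepsilon=-1/(2M^2\varepsilon)$ and $B\partial_B\varepsilon=4\eta/\varepsilon$, while $B\partial_BK=2-e^{-y}$ at fixed $\varepsilon$. By substitution in (\ref{mu}),
\begin{equation}
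\mu_\gamma=\frac{2m\mu_B}{\omega b}
\left\{(1-P)\left[\frac{g(1+y)}{\Delta}+\frac{\alpha g(2-e^{-y})}{\Delta^2}+\beta\right]-4\eta P\right\},\label{mures}
\end{equation}
with $\beta=B\partial_Br/2m^2$ and
\begin{equation}
P=\frac{g\Delta'}{\varepsilon\Delta^2+g\Delta'},\qquad
\Delta'=1+\frac{2\alpha}{\varepsilon}+\frac{2\alpha^2}{\varepsilon^2}\psi'\left(1-\frac{\alpha}{\varepsilon}\right).\label{P}
\end{equation}
Since $1-P=(1+\partial_s\pi_2)^{-1}$ is the residue of the photon propagator, $P$ is the weight of the pair in the propagating state. The resonance formula of \cite{source} is recovered by setting $\Delta=\varepsilon$ and keeping only the first term in the square bracket.

We now find the height of the peak for $k_\parallel=0$. There $\varepsilon\sim\alpha^{1/3}$, so that $\omega\simeq2m$ and $y\simeq2/b$. If the Coulomb terms are omitted, $P=g/(\varepsilon^3+g)$ and the braces in (\ref{mures}) become
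\begin{equation}
f(P)+\beta-(\beta+4\eta)P,\qquad f(P)=(1+y)g^{2/3}P^{1/3}(1-P)^{2/3}.\label{f}
\end{equation}
The function $f$ is largest at $P=1/3$, that is, at
\begin{equation}
\varepsilon_0=\left(2\alpha b\,e^{-2/b}\right)^{1/3}.
\end{equation}
At this point $f=f_0=(1+y)\varepsilon_0^2/3$ and $f''=-9f_0/2$. The value $\mu_Bf_0/b$ is the peak of \cite{source}. To second order in $\beta$ and $\eta$ the maximum of (\ref{f}) is
\[
f_0+\frac{2\beta}{3}-\frac{4\eta}{3}+\frac{(\beta+4\eta)^2}{9f_0}.
\]

The Coulomb terms are needed only to first order, and can be evaluated at $\varepsilon_0$. With $\Delta=\varepsilon-\alpha K$ and $\Delta'=1+2\alpha/\varepsilon$, the first term of (\ref{mures}) is multiplied by $1+\alpha(K-2)/3\varepsilon_0$, and the second contributes $\alpha\varepsilon_0(2-e^{-y})/3$. Corrections of relative order $\varepsilon_0^2$ to $f$ are already present at one loop, and cancel in the difference from the full one-loop peak. We get
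\begin{equation}
\mu_\gamma^{\max}-\mu_{\gamma,\,\text{1-loop}}^{\max}
=-\frac23\frac{dM}{dB}
+\frac{\mu_B\alpha\varepsilon_0}{9b}\Big[(1+y)\big(K(\varepsilon_0)-2\big)+6-3e^{-y}\Big]
+\frac{8\mu_B\,\eta(\beta+2\eta)}{3b(1+y)\varepsilon_0^2},\label{peak}
\end{equation}
with $y=2/b$ and an error $O(\alpha^{5/3})\mu_B$ up to logarithms. The peak itself is of order $\alpha^{2/3}\mu_B$. Its first radiative correction is thus of relative order $\alpha^{1/3}$, and equals one third of the magnetic moment of a pair at rest.

\section{Magnetic Moment of The Mixed State and Its Change of Sign}

On the half-line $\varepsilon>\alpha$ the function $\Delta$ increases from $-\infty$, by (\ref{P}). It has there a single zero $\varepsilon_1\sim2\alpha\ln(1/\alpha)$, which is the positronium ground level. The lowest branch lies at $\varepsilon>\varepsilon_1$, below both the free and the bound pair thresholds.

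Let $k_\perp>2m$ be fixed. Equations (\ref{disp}) and (\ref{res}) require $\Delta=O(\alpha)$, so that $\varepsilon=O(\alpha\ln\alpha)$ and $1-P=O(\alpha^2\ln\alpha)$. The square bracket in (\ref{mures}) is of order unity, and it follows that
\begin{equation}
\mu_\gamma=-\frac{4m}{\omega}\frac{dM}{dB}+O(\alpha^2\ln\alpha)\,\mu_B,\qquad k_\perp>2m .\label{flat}
\end{equation}
The first term is of order $\alpha\mu_B$. At the same momentum the one-loop moment is positive but only of order $\alpha^2\mu_B$. The field dependence of the binding energy, which was taken into account in \cite{source}, also belongs to the remainder in (\ref{flat}). For $k_\parallel=0$ the leading term tends to $2\mu'$ in weak fields, whereas
\begin{equation}
\mu_\gamma\simeq-\frac{4\mu'}{b}\left(\ln2b-\gamma_E-\frac32\right)<0,\qquad b\gg1 .
\end{equation}

Whenever $\eta>0$ the moment must therefore change sign after the peak. By (\ref{mures}) its sign is that of
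\begin{equation}
(1+y)\varepsilon\Delta+\alpha\varepsilon(2-e^{-y})+\frac{\beta}{g}\,\varepsilon\Delta^2-4\eta\Delta' .
\end{equation}
For $\varepsilon_1<\varepsilon\ll\alpha^{1/2}$ the last term dominates and the state is diamagnetic. For $\alpha^{1/2}\ll\varepsilon\ll1$ the first term dominates and the state is paramagnetic. In between, $\Delta\simeq\varepsilon$ and $\Delta'\simeq1$, and the expression reduces to $(1+y)\varepsilon^2-4\eta$. Its zero $\varepsilon_*$ gives, through $k_\perp^2-4m^2\simeq2gm^2/\varepsilon$, the momentum of the reversal:
\begin{equation}
\varepsilon_*^2=\frac{4\eta b}{b+2},\qquad
k_{\perp*}^2-4m^2=\alpha m^2e^{-2/b}\left[\frac{b(b+2)}{\eta}\right]^{1/2}.\label{zero}
\end{equation}
Both formulae have relative corrections $O(\alpha^{1/2}\ln\alpha)$. For $b\gg1$,
\begin{equation}
k_{\perp*}^2-4m^2\simeq eB\left(\frac{2\pi\alpha}{\ln2b-\gamma_E-3/2}\right)^{1/2}.
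\end{equation}
At this point the photon weight is $1-P=O(\alpha^{1/2})$, so the reversal takes place when the state already consists mainly of the pair. The branch is nevertheless the same one which is paramagnetic throughout at one loop.

\section{Results and discussion}

The expression (\ref{H2}) satisfies three conditions which were not imposed in deriving it.

First, gauge invariance requires $H_2(0)=0$. At $s=0$ the vertex diagram (\ref{HV}) gives $+1$ and the self-energy diagrams (\ref{HS}) give $-1$.

Second, for $M^2\ll-s\ll eB$ the correction must disappear, since the one-loop polarization of the massless Schwinger model is exact (see \cite{godunov}). With $\theta\simeq\ln(-s/M^2)$, the sum of (\ref{HV}) and (\ref{HS}) gives $H_2\simeq(M^2/|s|)(\theta^3/3-L\theta^2)$, which is indeed suppressed by $M^2/|s|$.

Third, the term of order $\alpha^2$ of (\ref{res}) at $y=0$ is $2\alpha^2eB(L-2\ln\varepsilon)/\varepsilon^2$. It comes from the Schr\"odinger equation, and it agrees with the limit (\ref{thr}) of the relativistic calculation, including the constant which accompanies the logarithm.

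The importance of the new terms varies greatly along the dispersion curve. At low frequency and $b=100$, the braces in (\ref{mulow}) differ from unity by about $0.1\%$. At the peak and $b=1$ one has $\varepsilon_0\simeq0.125$ and $K(\varepsilon_0)\simeq2.95$, so the second term of (\ref{peak}) alone is about $0.74\mu'$, more than $5\%$ of the one-loop value. Beyond the peak the new terms determine both the size and the sign of $\mu_\gamma$.

These results are asymptotic expansions in perturbative QED. Equations (\ref{pi2}) and (\ref{mu2}) apply for $1\ll b\ll3\pi/\alpha$ and $k_\perp^2\ll eB$. The upper limit on $b$ is set by the screening of the internal photon, which begins at three loops. They also require $\alpha|K|\ll\varepsilon$; closer to the threshold (\ref{mures}) replaces them. We have not calculated the two-loop term away from the threshold for $b\lesssim1$, nor that of the third mode. The inequality $\eta>0$ follows from (\ref{M}) in strong fields, while its extension down to $b\simeq0.25$ rests on the numerical results of \cite{mass}.

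\section{Conclusion}

We have obtained, first, the magnetic moment of the second mode at two loops in a supercritical field, in closed form for all frequencies below the threshold.

Second, the resonance peak receives a radiative correction of relative order $\alpha^{1/3}$, given by (\ref{peak}) for any fixed field.

Third, this mode is not paramagnetic in the whole transparency region. In every field for which the electron ground state energy increases with $B$, magnetar fields included, it becomes diamagnetic beyond the momentum (\ref{zero}).

\section{Appendix A}

Here we derive (\ref{pi2}) and (\ref{H2}).

\subsection{Reduction to the Landau ground state}

The irreducible two-loop diagrams consist of one electron loop with one internal photon. The electron energies do not depend on transverse momentum, so $k_\perp$ enters only through the Landau level form factors, that is, through $y$. At fixed $k_\perp$ this dependence is of relative order $1/b$, and we may set $k_\perp=0$. The mode is then a potential $A_a$ which lies in the plane of $x_0$ and $x_3$ and depends only on these coordinates. Such a potential does not mix Landau levels.

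The diagrams are the second order in $A$ of the vacuum graph with two electron lines and one photon line. We split each electron line into its ground state part and its excited part, and separate the momentum scales $m$ and $\sqrt{eB}$ in the usual way \cite{beneke}. There are three kinds of contribution.

(i) Both lines are excited or carry momenta of order $\sqrt{eB}$. The result can be expanded in $s/eB$, and gauge invariance removes the term independent of $s$. What remains is $O(\alpha^2s)$ times logarithms.

(ii) One line is a soft ground state line and the other is excited. The excited line and the photon form a gauge covariant kernel of range $(eB)^{-1/2}$, which can be expanded in local operators. The kinetic operator is removed by rescaling the electron field. The mass operator shifts $m$. Since operators which flip chirality carry a factor $m$, all the remaining ones have coefficients of order $\alpha m/eB$ or $\alpha/eB$, or smaller, and are suppressed by $1/b$.

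(iii) Both lines are in the ground state. The spin projectors eliminate $\gamma_\perp$ from the vertices. One obtains two-dimensional electrons with degeneracy $eB/2\pi$ per unit area, which in the Euclidean Feynman gauge interact through $\delta_{ab}D(q)$, with \cite{gusynin}
\begin{equation}
D(q)=\alpha\int_0^\infty dq_\perp^2\,\frac{e^{-q_\perp^2/2eB}}{q^2+q_\perp^2}\simeq\alpha\left(L-\ln\frac{q^2}{M^2}\right),\qquad q^2\ll eB .\label{D}
\end{equation}

The mass shifts of (ii) and (iii), with the vacuum counterterm, add up to $M-m$ by the definition of $M$. Hence the whole term of order $\alpha^2eB$ is obtained from (iii), provided that $M$ is used in the one-loop term and the self-energy is subtracted on the mass shell.

\subsection{The diagrams}

We set $M=1$ and take the Euclidean photon momentum $Q$ along the first axis, with
\[
Q^2=-s=4\sinh^2\frac\theta2,\qquad R=\cosh\frac\theta2,\qquad \tau=\tanh\frac\theta2,\qquad S=\sinh\theta=QR .
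\]
The two-dimensional polarization tensor is transverse, so its trace is sufficient. We have $\pi_2=-2\alpha eB\,\Pi_{aa}$ and write
\[
\Pi_{aa}=-\frac1\pi\left[H_1+\frac\alpha\pi(H_V+H_S)\right].
\]
Let $G(p)=(1-i\gamma\cdot p)/(p^2+1)$, $G_\pm=G(p\mp Q/2)$ and $d_\pm=(p\mp Q/2)^2+1$. In two dimensions $\gamma_c\gamma_a\gamma_c=0$ and $\gamma_c\gamma_1\gamma_2\gamma_c=-2\gamma_1\gamma_2$, which simplifies the traces as in \cite{huet}. At one loop $\Pi_{aa}=-\int\mathrm{tr}(\gamma_aG_-\gamma_aG_+)\,d^2p/(2\pi)^2=-\theta/\pi S$, to which a gauge invariant regulator adds $1/\pi$. Thus $H_1=\theta/S-1$.

The vertex diagram is the integral of $D(p-p')\,\mathrm{tr}[\gamma_cG_-\gamma_aG_+\gamma_cG'_+\gamma_aG'_-]$, where primes refer to $p'$. Only the even part of $G_-\gamma_aG_+$ contributes, and it equals $-i(2p_a+\frac12[\gamma\cdot Q,\gamma_a])/d_+d_-$. Therefore
\begin{equation}
-\frac{\alpha}{\pi^2}H_V=4\int\frac{d^2p\,d^2p'}{(2\pi)^4}\,D(p-p')\,\frac{Q^2-4p\cdot p'}{d_+d_-d'_+d'_-}.\label{V0}
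\end{equation}

The self-energy is the scalar $\Sigma(p)=2\int D(p-l)(l^2+1)^{-1}d^2l/(2\pi)^2$. Its subtracted value and the integral (\ref{V0}) both converge with the logarithmic form of (\ref{D}). Using this form makes an error of order $1/b$ times logarithms.

Now $\nabla^2\ln p^2=4\pi\delta^2(p)$, so that the problem becomes one of plane electrostatics in momentum space. In particular $\nabla^2\Sigma=-2\alpha/[\pi(p^2+1)]$. The regular radial solution which vanishes at $p^2=-1$ is
\begin{equation}
\Sigma_R(p)=\frac{\alpha}{2\pi}\left[\mathrm{Li}_2(-p^2)-\frac{\pi^2}{6}\right].
\end{equation}
The two self-energy diagrams give $2\int\Sigma_R\,\mathrm{tr}[G_-^2\gamma_aG_+\gamma_a]\,d^2p/(2\pi)^2$, with $\Sigma_R$ taken at the momentum of $G_-$. That is,
\begin{equation}
-H_S=\frac1\pi\int d^2p\,\frac{\sigma}{d_+}\left(\frac{2}{d_-^2}-\frac{1}{d_-}\right),\qquad
\sigma=\mathrm{Li}_2(1-d_-)-\frac{\pi^2}{6},\qquad\nabla^2\sigma=-\frac{4}{d_-}.\label{S0}
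\end{equation}

\subsection{Auxiliary integrals}

For $-\theta/2\le\xi\le\theta/2$ define
\[
c=\cosh\xi,\quad t=\tanh\xi,\quad a=Rt,\quad h=\frac Rc,\quad
d_\xi=(p_1-a)^2+p_2^2+h^2,\quad\rho_\xi=\frac{h^2}{\pi d_\xi^2}.
\]
Then $d_{\pm\theta/2}=d_\pm$. Since $\nabla^2\ln d_\xi=4\pi\rho_\xi$, the density $\rho_\xi$ has unit charge and its potential is $\int\rho_\xi(p')\ln(p-p')^2\,d^2p'=\ln d_\xi(p)$.

Let primes also refer to a second value $\xi'$, and put $\delta=\xi-\xi'$. The function $d_\xi=p^2-2ap_1+R^2$ is linear in $a$, with $da=h^2d\xi/R$ and $a-a'=hh'\sinh\delta/R$. Feynman's formula therefore reads
\begin{equation}
\frac{1}{d_\xi d_{\xi'}}=\frac{\pi}{hh'\sinh\delta}\int_{\xi'}^{\xi}\rho_\zeta\,d\zeta ,\label{feyn}
\end{equation}
and it implies
\begin{equation}
\int\frac{d^2p}{d_\xi d_{\xi'}}=\frac{\pi\delta}{hh'\sinh\delta},\qquad
\int\frac{p_1\,d^2p}{d_\xi d_{\xi'}}=\frac{\pi R\ln(c/c')}{hh'\sinh\delta}.\label{mom}
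\end{equation}

Stereographic projection turns $\rho_{\xi'}d^2p$ into the uniform measure on a sphere. The ratio $h'd_\xi/(hd_{\xi'})$ becomes $\cosh\delta+\sinh\delta\cos\vartheta$, with $\vartheta$ the angle from a suitable axis. It is thus uniformly distributed between $e^{-\delta}$ and $e^{\delta}$, and its logarithm has the mean $\delta\coth\delta-1$. Since also $\int\rho_{\xi'}\ln d_{\xi'}\,d^2p=1+\ln h'^2$,
\begin{equation}
E_0\equiv\int d^2p\,d^2p'\,\rho_\xi(p)\rho_{\xi'}(p')\ln(p-p')^2=\ln hh'+\delta\coth\delta .\label{E0}
\end{equation}

We also need the same integral with an extra factor $p\cdot p'$, which we call $E_1$. Put $w=(p_1-a,p_2)$, so that $p\cdot p'=aa'+a'w_1+aw_1'+w\cdot w'$ and $w\rho_\xi=-(h^2/2\pi)\nabla d_\xi^{-1}$. Integrating by parts and using (\ref{mom}),
\[
E_1=aa'E_0+\frac{Ra'c'}{c\sinh\delta}\left(\ln\frac{c}{c'}-t'\delta\right)
+\frac{Rac}{c'\sinh\delta}\left(\ln\frac{c}{c'}-t\delta\right)-\frac{hh'\delta}{\sinh\delta}.
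\]
The addition formulae reduce this to
\begin{equation}
E_1=R^2\left[tt'\ln hh'+(t+t')\coth\delta\,\ln\frac{c}{c'}-\delta\coth\delta\right].\label{E1}
\end{equation}

Finally, let $x=\xi+\theta/2$, $\lambda=\ln(c/R)=-\ln h$, and
\[
U_n=\int_0^\theta x^n\coth\frac x2\,dx,\qquad V_n=\int_0^\theta x^n\tanh\frac x2\,dx .
\]
Over the whole interval of $\xi$ we have $\int\lambda t\,d\xi=0$ by parity, and
\begin{align}
\int\lambda\,d\xi&=-\frac{V_1}{2},&\int\lambda\coth x\,d\xi&=-\frac{\theta^2}{4},\nonumber\\
\int\lambda t\coth x\,d\xi&=\frac{\tau\theta^2}{4}-\frac{V_1}{2},&\int\lambda(\theta-x)(\coth x-t)\,d\xi&=-\frac{\theta^3}{6}.\label{four}
\end{align}
To prove these, note that $\lambda$ vanishes at both ends and that $(t+\tau)\coth x=1+t\tau$. The derivative $\partial_\theta\lambda$ equals $-\tau/2$ at fixed $\xi$ and $-(t+\tau)/2$ at fixed $x$. Differentiation in $\theta$ then gives the first two formulae, and the third follows from them. In the same way
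\[
\frac{d}{d\theta}\int\lambda x\coth x\,d\xi=-\frac{\theta^2}{4}-\frac\tau2\int\xi t\,d\xi,\qquad
\frac{d}{d\theta}\int\lambda\xi t\,d\xi=-\frac\tau2\int\xi t\,d\xi .
\]
Hence the fourth integral, which is $-\theta^3/4+\int\lambda(\xi t-x\coth x)\,d\xi$, equals $-\theta^3/4+\theta^3/12$.

\subsection{The vertex diagram}

By (\ref{feyn}), $1/d_+d_-=(\pi/S)\int\rho_\xi\,d\xi$, and (\ref{V0}) becomes
\[
-H_V=\frac{1}{4S^2}\iint d\xi\,d\xi'\left[Q^2(L-E_0)-4aa'L+4E_1\right].
\]
The term $aa'L$ and the first term of (\ref{E1}) vanish by parity. The remaining double integrals are
\begin{align*}
I&=\iint\delta\coth\delta\,d\xi\,d\xi'=2\int_0^\theta(\theta-x)x\coth x\,dx=\theta(U_1+V_1)-U_2-V_2,\\
J&=\iint(t+t')\coth\delta\,\ln\frac{c}{c'}\,d\xi\,d\xi' .
\end{align*}
The four sides of the square contribute equally to $dJ/d\theta$. By (\ref{four}),
\[
\frac{dJ}{d\theta}=2\int\lambda(t-\tau)\coth x\,d\xi=\tau\theta^2-V_1,
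\]
so that $J=2V_2-\theta V_1$. Now $\iint E_0=I+\theta V_1$ and $\iint E_1=R^2(J-I)$. Using $1/(4R^2)+1/Q^2=\cosh\theta/S^2$ we find
\begin{equation}
-H_V=\frac{L\theta^2}{4R^2}+\frac{2V_2}{Q^2}-\frac{\cosh\theta}{S^2}\left[\theta(U_1+2V_1)-U_2-V_2\right].\label{HV}
\end{equation}

\subsection{The self-energy diagrams}

Let $\Phi=\int\rho_\xi\,\sigma\,d^2p$. If $\partial$ denotes a derivative with respect to a parameter of $d_\xi$, Green's formula and (\ref{S0}) give $\partial\Phi=-\pi^{-1}\int d^2p\,(\partial d_\xi)/(d_\xi d_-)$. With (\ref{mom}),
\begin{equation}
\left.\frac{\partial\Phi}{\partial h^2}\right|_a=-\frac{x}{h\sinh x},\qquad
\frac{d\Phi}{d\xi}=\frac{2R\lambda}{c\sinh x}=2\lambda(\coth x-t).\label{Phi}
\end{equation}
The initial value is $\Phi(-\theta/2)=\int_0^\infty\mathrm{Li}_2(-z)(1+z)^{-2}dz-\pi^2/6=-\pi^2/3$.

The Feynman parameter of $d_-$ in $d_\xi$ is $\nu=h\sinh(\theta-x)/S$, with $|d\nu|=h^2d\xi/S$. We use
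\[
\frac{2}{d_-^2d_+}=4\int_0^1\frac{\nu\,d\nu}{d_\xi^3},\qquad
\frac1\pi\int\frac{\sigma\,d^2p}{d_\xi^3}=-\frac12\frac{\partial}{\partial h^2}\frac{\Phi}{h^2},
\]
and obtain from (\ref{S0})
\begin{equation}
-SH_S=\int d\xi\left[\left(\frac{2\nu}{h^2}-1\right)\Phi+2x(\coth x-\coth\theta)\right].
\end{equation}
The second term integrates to $U_1+V_1-\theta^2\coth\theta$. In the first, $2\nu/h^2-1=-dY/d\xi$, where
\[
Y=-\frac{\sinh\xi\,\sinh(\theta-x)}{SR}-\frac{(\theta-x)\cosh\theta}{2R^2},\qquad
Y(\theta/2)=0,\qquad Y(-\theta/2)=\frac{S-\theta\cosh\theta}{2R^2}.
\]
Integration by parts leaves $Y(-\theta/2)\Phi(-\theta/2)$ and the integral of
\[
Y\frac{d\Phi}{d\xi}=-2\lambda t(\coth x-\coth\theta)-\frac{\cosh\theta}{R^2}\,\lambda(\theta-x)(\coth x-t),
\]
which is given by (\ref{four}). The result is
\begin{equation}
-SH_S=U_1+2V_1-\theta^2\coth\theta-\frac{\tau\theta^2}{2}+\frac{\theta(\theta^2+\pi^2)\cosh\theta-\pi^2S}{6R^2}.\label{HS}
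\end{equation}

The region $0<s<4M^2$ corresponds to $\theta=i\varphi$. There $U_1=iu_1$, $V_1=-iv_1$, $U_2=-u_2$ and $V_2=v_2$, and the sum $H_2=H_V+H_S$ is (\ref{H2}).

\section{Appendix B}

Here we derive (\ref{res}). We use the standard threshold expansion \cite{fadin,beneke}, according to which the terms $(\alpha/\varepsilon)^n$ come from the instantaneous interaction of a nonrelativistic pair. Their sum is proportional to the Green function of the relative motion at zero separation.

Both particles are in the Landau ground state and have total transverse momentum $k_\perp$. The Fourier transform along $\mathbf B$ of their attraction $V(z)$ is
\begin{equation}
\widetilde V(q)=\alpha\int_0^\infty dq_\perp^2\,\frac{e^{-q_\perp^2/2eB}J_0(q_\perp k_\perp/eB)}{q^2+q_\perp^2}
\;\longrightarrow\;\alpha\left[L-\mathrm{Ein}(y)-\ln\frac{q^2}{M^2}\right]\quad(q\to0).\label{Vq}
\end{equation}
The limit follows from (\ref{D}) and from $\int_0^\infty e^{-x}[J_0(2\sqrt{xy})-1]\,dx/x=-\mathrm{Ein}(y)$, which is checked term by term in $y$.

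With $\kappa=M\varepsilon/2$, the Green function satisfies
\begin{equation}
\left[\frac{\kappa^2-\partial_z^2}{M}-V(z)\right]\mathcal G(z)=\delta(z).\label{schr}
\end{equation}
For $V=0$ it gives $\mathcal G(0)=1/\varepsilon$. Comparison with the one-loop singularity $2\alpha eBe^{-y}/\varepsilon$ \cite{shabad} fixes the normalization: the singular part of $\pi_2$ is $2gM^2\mathcal G(0)$.

We calculate $\mathcal G(0)$ by the matching method used for the levels of hydrogen and positronium in a strong field \cite{karnakov}. Choose $z$ much larger than the transverse size of the pair and much smaller than $1/\kappa$. Beyond this distance $V=\alpha/|z|$, and $\mathcal G$ is proportional to the Whittaker function $W_{\alpha/\varepsilon,1/2}(2\kappa|z|)$. Its expansion at small argument gives
\[
\frac{\mathcal G'(z)}{\mathcal G(z)}=-\kappa-\alpha M\left[\ln2\kappa z+\psi\left(1-\frac\alpha\varepsilon\right)+2\gamma_E\right].
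\]
Inside this distance $\mathcal G$ is nearly constant, and by (\ref{Vq})
\[
\int_{-z}^zV\,dz'=\frac2\pi\int_0^\infty\widetilde V(q)\,\frac{\sin qz}{q}\,dq=\alpha\left[L-\mathrm{Ein}(y)+2\ln Mz+2\gamma_E\right].
\]
On integrating (\ref{schr}) from $-z$ to $z$, the dependence on $z$ cancels:
\begin{equation}
\frac{1}{\mathcal G(0)}=-\frac2M\frac{\mathcal G'(z)}{\mathcal G(z)}-\int_{-z}^zV\,dz'=\Delta(\varepsilon).
\end{equation}
This gives (\ref{res}) and (\ref{Delta}). The condition $\Delta=0$ is the known equation for the even positronium levels \cite{karnakov}.

Up to logarithms, the neglected effects are relativistic corrections of relative order $\varepsilon^2$, corrections of relative order $\alpha$ to the annihilation vertex, and short range interactions which change $\Delta$ by $O(\alpha^2)+O(\alpha\varepsilon)$. For bounded $k_\perp$, equation (\ref{disp}) keeps $\Delta$ at least of order $\alpha$. This gives the accuracy stated in Sec.~IV.

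\end{document}
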